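\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newtheorem*{prop}{\sc Proposition}

\title{Middle-dimensional non-squeezing in the $C^1$ topology and squeezing by almost isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

We identify $\R^{2n}$ with $\C^n$ through the complex coordinates $p_j+iq_j$, so that the symplectic form
\[
\Omega=\sum_{j=1}^n dp_j\wedge dq_j
\]
and the Euclidean product are related by $\Omega(x,x')=\langle ix,x'\rangle$. Gromov's non-squeezing theorem \cite{gro85} can be read as a statement about shadows: if the open ball $B^{2n}(R)$ is embedded symplectically into $\R^{2n}$, then the orthogonal projection of its image onto a complex line has area at least $\pi R^2$.

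Abbondandolo and Matveyev \cite{am11,am13} considered the analogous inequality in the middle dimensions,
\begin{equation}
\label{middle}
\vol_{2k}\bigl(P\phi(B^{2n}(R))\bigr)\geq \omega_{2k}R^{2k}.
\end{equation}
Here $\phi$ is a symplectic embedding, $P$ is the orthogonal projector onto a complex subspace of real dimension $2k$, and $\omega_{2k}=\pi^k/k!$. They proved (\ref{middle}) for linear $\phi$. Using constructions of Guth \cite{gut08}, they also showed that for $2\leq k\leq n-1$ a nonlinear $\phi$ can make the left-hand side arbitrarily small. They asked where the transition between these two behaviors takes place, and in particular whether (\ref{middle}) holds for maps which are $C^\infty$-close to linear ones.

The latter question has been answered by systolic methods. Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{abhs18} treated the case $k=2$, and Rigolli \cite{rig15} that of analytic deformations. Abbondandolo and Benedetti \cite[Corollary 3]{ab23} then proved (\ref{middle}) for all $k$ in a $C^3_{\mathrm{loc}}$-neighborhood of the linear symplectic group. One more derivative can be saved thanks to Abbondandolo, Benedetti and Edtmair \cite[Theorem 1]{abe23}, who showed that all normalized capacities agree on domains which are $C^2$-close to a ball. Together with Gromov's theorem, this gives (\ref{middle}) when $\phi$ is $C^2$-close to the identity. All these arguments apply an inequality between the systole and the volume to the shadow. That inequality is false for domains which are only $C^1$-close to a ball, see again \cite{abe23}. Moreover, after a $C^1$-small perturbation the shadow need not be convex.

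Our first result is that (\ref{middle}) nevertheless holds under a bound on the first derivative alone.

\begin{thm}
For every $n$ there is a number $\delta>0$ with the following property. Let $\phi:B^{2n}(R)\to\R^{2n}$ be a symplectic embedding of class $C^1$, and assume that
\[
\|\Phi^{-1}D\phi(x)-I\|\leq\delta\qquad\forall x\in B^{2n}(R)
\]
for some linear symplectic automorphism $\Phi$. Then {\rm (\ref{middle})} holds for every $1\leq k\leq n$ and every complex subspace of real dimension $2k$.
\end{thm}

The number $\delta$ depends neither on $\Phi$, nor on $R$, nor on the subspace. The proof uses no capacities and no systolic inequality. It is guided by the second order expansion in \cite[Theorem 3]{am13}, where the gain of volume appears as the difference between the energy and the area of certain loops. We replace the energy by the volume of the gap between $\phi(B^{2n}(R))$ and the cylinder over its shadow. The divergence theorem along the fibers of the projection shows that this volume also controls the nonlinear terms.

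One would expect Theorem 1 to have a coordinate-free version, saying that (\ref{middle}) holds as soon as $\phi$ distorts all distances by a factor close to one. Our second result is that this is false, even if $\phi$ is in addition uniformly close to the identity.

\begin{thm}
Let $2\leq k\leq n-1$ and let $P$ be the orthogonal projector onto a complex subspace of real dimension $2k$. Given $\epsilon>0$, there is a Hamiltonian diffeomorphism $\phi$ of $\R^{2n}$, with compact support of measure less than $\epsilon$, such that
\[
|\phi(x)-x|\leq\epsilon,\qquad (1+\epsilon)^{-1}|x-x'|\leq|\phi(x)-\phi(x')|\leq(1+\epsilon)|x-x'|
\]
for all $x,x'\in\R^{2n}$, and
\[
\vol_{2k}\bigl(P\phi(B^{2n}(1))\bigr)<\omega_{2k}.
\]
\end{thm}

For $\epsilon\to0$ these maps converge to the identity in $C^{0,\alpha}$ for every $\alpha<1$, and in $W^{1,p}$ for every $p<\infty$. So in every middle dimension, $C^1$ is the exact threshold on the H\"older scale for the local validity of (\ref{middle}). The construction is independent of Guth's. The two theorems are proved in Sections 1 and 2. Section 3 contains some consequences and the questions which we leave open.

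\section{Local non-squeezing}

We write $B=B^{2n}(1)$ and $\lambda=\frac12\Omega(x,dx)$, so that $d\lambda=\Omega$. In this section the constants $C$, and those implicit in $O(\cdot)$, depend only on $n$, and $\delta$ is small in terms of $n$.

Let $1\leq k\leq n-1$ and $m=n-k$, and write $x=(z,w)\in\C^k\times\C^m$. Up to and including the Proposition below, $\phi=(Z,W)$ is a smooth symplectic diffeomorphism of the whole of $\C^k\times\C^m$ such that
\begin{equation}
\label{hyp}
W(0)=0,\qquad \|D(W-w)\|\leq\delta\quad\mbox{on }\C^n.
\end{equation}
We want to bound the volume of $Z(B)$ from below.

For $e\in\C^m$ set $X_e(x)=D\phi(x)^{-1}(0,e)$. These vector fields commute, are divergence free, and are tangent to the fibers of $Z$. Since $\phi$ is symplectic,
\begin{equation}
\label{Xe}
\Omega(X_e,\cdot)=\Omega(e,dW),\qquad\mbox{hence}\qquad |X_e-(0,e)|\leq\delta|e|.
\end{equation}
In particular, each fiber of $Z$ is the graph of an $O(\delta)$-Lipschitz map from $\C^m$ to $\C^k$.

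We identify $M=S^{2k-1}\times\C^m$ with $\partial B\cap\{z\neq0\}$ by
\[
x(\zeta,v)=\frac{(\zeta,v)}{\sqrt{1+|v|^2}}.
\]
Gradients and integrals on $M$ refer to the product metric and to the measure $d\zeta\,dv$. The measure of $\partial B$ is $J\,d\zeta\,dv$, where $J=(1+|v|^2)^{-n}$. The circle acts on $M$ by $(\zeta,v)\mapsto(e^{it}\zeta,e^{it}v)$, preserving $d\zeta\,dv$. Its generator $\Gamma$ corresponds to the vector field $ix$ on $\partial B$, and a dot denotes the derivative along $\Gamma$. By (\ref{Xe}),
\begin{equation}
\label{normal}
\langle X_e,x\rangle=\Omega(e,\dot W)\qquad\mbox{on }\partial B.
\end{equation}
We shall only work in $M_0=\{|v|\leq\sqrt\delta\}$, where $W-v$ is $O(\delta)$ together with its first derivatives.

Define the {\em gap} $G$ and its thickness $f:M_0\to[0,+\infty)$ by
\[
G=Z^{-1}(Z(B))\setminus B,\qquad f(\zeta,v)=\vol_1\{s\geq1\mid s\,x(\zeta,v)\in G\}.
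\]
If $s$ belongs to the latter set, then $s\,x(\zeta,v)$ lies on a fiber which meets $B$. Therefore $s(1-\delta)\leq1+C\delta(s+1)$, and $s=1+O(\delta)$.

Call {\em horizontal} the $2k$ vector fields on $M$ given by the tangential projections to $S^{2k-1}$ of the real coordinate vectors of $\C^k$. Call {\em vertical} the $2m$ real coordinate vector fields of the factor $\C^m$. The first lemma bounds expressions containing $\dot W$ in terms of $f$, without using second derivatives of $W$.

\begin{lem}
\label{flux}
{\rm (i)} If $a:M\to\C^m$ is of class $C^1$ and supported in $M_0$, then
\[
\Bigl|\int_M\Omega(a,\dot W)+\int_M f\,\dive_v a\Bigr|\leq C\int_M f\,\bigl(\delta|\nabla a|+|a|\bigr).
\]
{\rm (ii)} Let $W_1,\dots,W_h$, with $h\geq2$, be real components of $W$, and let each of $E_2,\dots,E_h$ be a horizontal or a vertical field. If $a:M\to\R$ is of class $C^1$ and supported in $M_0$, then
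\[
\Bigl|\int_M a\;dW_1\wedge\dots\wedge dW_h\,(\Gamma,E_2,\dots,E_h)\Bigr|\leq C\int_M f\,\bigl(|\nabla a|+|a|\bigr).
\]
If some $E_l$ is horizontal, then $|\nabla a|$ can be replaced by $\delta|\nabla a|$.
\end{lem}

\begin{proof}
Let $Y$ be a compactly supported $C^1$ vector field on $\C^n$ which is tangent to the fibers of $Z$. By Fubini's theorem in the coordinates $(Z,W)$, the integral of $\dive\,Y$ over $Z^{-1}(Z(B))$ vanishes. Hence
\begin{equation}
\label{gauss}
\int_{\partial B}\langle Y,x\rangle=-\int_G\dive\,Y.
\end{equation}
We extend maps defined on $\partial B$ so that they are homogeneous of degree zero for $1/2\leq|x|\leq2$, and cut them off outside of this shell. On the part of $G$ lying over $M_0$ the Lebesgue measure is $(1+O(\delta))\,ds\,d\zeta\,dv$.

For (i), take $Y=X_{a/J}$. By (\ref{normal}), the left-hand side of (\ref{gauss}) is $\int_M\Omega(a,\dot W)$. Over $M_0$ we have $X_e(\zeta)=O(\delta)$ and $X_e(v)=e+O(\delta)$ on $G$, for $|e|=1$. Thus $\dive\,Y=\dive_v a+O(\delta|\nabla a|+|a|)$ on $G$, and (i) follows.

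For (ii), write $W_l=\Omega(e_l,W)$ and $X_l=X_{e_l}$. Regard the $E_l$ as $\C^n$-valued maps on $\partial B$, and set
\[
\beta=\frac aJ\,\Omega(\cdot,E_2)\wedge\dots\wedge\Omega(\cdot,E_h),\qquad
Y=\sum_{l=1}^h(-1)^{l-1}\beta(X_1,\dots,\widehat{X_l},\dots,X_h)\,X_l.
\]
By (\ref{Xe}), (\ref{normal}) and the expansion of a determinant along its first column, the left-hand side of (\ref{gauss}) is the integral to be estimated. The $X_l$ commute and are divergence free, so $\dive\,Y=d\beta(X_1,\dots,X_h)$, which is $O(|\nabla a|+|a|)$ on $G$. If $E_j$ is horizontal, then it lies in $\C^k\times\{0\}$ and $\Omega(X_l,E_j)=O(\delta)$ for all $l$. In this case the term of $d\beta$ which contains $da$ contributes $O(\delta|\nabla a|)$.
\end{proof}

Next we single out a family of Hopf circles. The map
\[
(\zeta,v)\mapsto v-\frac1{2\pi}\int_0^{2\pi}e^{-it}\,W(e^{it}\zeta,e^{it}v)\,dt
\]
is $O(\delta)$ on $M_0$, together with its first derivatives. For each $\zeta$ it therefore has a unique fixed point $v=\sigma_0(\zeta)$ with $|v|\leq\sqrt\delta$, and $\sigma_0(e^{it}\zeta)=e^{it}\sigma_0(\zeta)$. By construction, the coefficient of $e^{it}$ in the Fourier series of the loop
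\[
\gamma_\zeta(t)=W\bigl(e^{it}\zeta,e^{it}\sigma_0(\zeta)\bigr)
\]
vanishes. Let $c_0(\zeta)$ be the mean value of $\gamma_\zeta$, and let $\Delta(\zeta)$ be the diameter of its image. These two functions are invariant under the circle action. The maps $\sigma_0$, $c_0$, $\Delta$ and $\gamma_\zeta$ are $O(\delta)$ and $O(\delta)$-Lipschitz.

We regularize these data at the scale $\Delta+\tau$, where $\tau\in(0,\delta)$ will eventually tend to zero. No constant depends on $\tau$. Following Whitney's covering argument \cite{whi34}, choose a maximal family of points $\zeta_j\in S^{2k-1}$ such that, with $r_j=\Delta(\zeta_j)+\tau$, the $r_j/10$-neighborhoods of the circles $S^1\zeta_j$ are disjoint. Let $O_j$ be the $r_j$-neighborhood of $S^1\zeta_j$ in $S^{2k-1}$. On $O_j$ we have $\Delta+\tau=(1+O(\delta))r_j$. Since $\Delta$ is $O(\delta)$-Lipschitz, the $r_j/2$-neighborhoods cover $S^{2k-1}$ and each point lies in at most $C$ of the sets $O_j$. So there is a smooth invariant partition of unity $\{\rho_j\}$, with $\rho_j\not\equiv0$ supported in $O_j$ and $|\nabla^l\rho_j|\leq Cr_j^{-l}$ for $l=1,2$.

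For $\zeta\in O_j$ let $e^{i\theta_j(\zeta)}\zeta_j$ be the nearest point of $S^1\zeta_j$. The first two derivatives of $\theta_j$ are bounded, and $\dot\theta_j=1$. Set
\[
r=\sum_j\rho_jr_j,\qquad c=\sum_j\rho_j\,c_0(\zeta_j),\qquad\sigma=\sum_j\rho_j\,e^{i\theta_j}\sigma_0(\zeta_j).
\]
Then $r$ and $c$ are invariant and $\sigma$ is equivariant. On $O_j$, the three quantities which multiply $\rho_j$ differ from $\Delta+\tau$, $c_0$ and $\sigma_0$ by $O(\delta r_j)$. Since $\sum_j\nabla^l\rho_j=0$, we obtain
\begin{equation}
\label{reg}
\begin{split}
&|r-\Delta-\tau|+|c-c_0|+|\sigma-\sigma_0|\leq C\delta r,\\
&|g|+|\nabla g|+r|\nabla^2g|\leq C\delta\qquad\mbox{for }g=r,c,\sigma.
\end{split}
\end{equation}
Put $u=v-\sigma(\zeta)$, so that $\dot u=iu$, and consider the tubes $T(a)=\{|u|\leq ar\}$. We have $T(21)\subset M_0$. Because $W-v$ is $O(\delta)$-Lipschitz,
\begin{equation}
\label{expand}
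W=\gamma_{\zeta_j}(\theta_j)+u+O(\delta r_j)\qquad\mbox{on }T(21)\cap(O_j\times\C^m).
\end{equation}
In particular, $|W-c|\leq Cr$ on $T(21)$.

Let $\eta=1/40$. On the space of complex linear maps $L:\C^k\to\C^m$, fix a smooth probability density $\mu_*$ which depends only on the Hilbert--Schmidt norm $|L|$ and is positive exactly for $|L|<\eta$. For $\zeta\in S^{2k-1}$, the distribution of $L\zeta$ has a smooth radial density $\mu_0$, which does not depend on $\zeta$ and is positive exactly on the open ball of radius $\eta$. Set $\mu=r^{-2m}\mu_0(u/r)$, an invariant function on $M$. The proof consists in comparing the four numbers
\[
E=\int_M\mu f,\quad A=\frac12\int_M\mu\,\Omega(W-c,\dot W),\quad F=\int_{T(20)}r^{-2m}f,\quad N=\int_{S^{2k-1}}r^2\,d\zeta.
\]
The first two play the roles of the energy and of the area. Clearly $0\leq E\leq CF$.

\begin{lem}
\label{volume}
$\vol_{2k}(Z(B))=\omega_{2k}+E-A+O(\delta F)$.
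\end{lem}

\begin{proof}
For $|L|\leq\eta$ set $\sigma_L(\zeta)=\sigma(\zeta)+r(\zeta)L\zeta$. The graph $\Sigma_L\subset M\subset\partial B$ of $\sigma_L$ is a union of Hopf circles. The cone $K_L\subset\C^n$ over $\Sigma_L$ is an $O(\delta)$-Lipschitz graph over $\C^k$, so it meets each fiber of $Z$ exactly once. Moreover, $Z^*\Omega=\Omega-W^*\Omega$, so $Z|_{K_L}$ has Jacobian $1+O(\delta)$. Splitting $K_L\cap Z^{-1}(Z(B))$ into its parts in $B$ and in $G$, we find
\begin{equation}
\label{split}
\vol_{2k}(Z(B))=\frac1{k!}\int_{K_L\cap B}(\Omega-W^*\Omega)^k+(1+O(\delta))\int_{S^{2k-1}}f(\zeta,\sigma_L(\zeta))\,d\zeta.
\end{equation}
The $\mu_*$-average of the last term is $E+O(\delta F)$.

The integral of $\Omega^k$ over $K_L\cap B$ is $\int_{\Sigma_L}\lambda\wedge\Omega^{k-1}=\pi^k$. Indeed, the graphs of $s\sigma_L$, $s\in[0,1]$, connect $\Sigma_L$ to $S^{2k-1}\times\{0\}$, and $\Omega^k$ vanishes on this equivariant homotopy because $\Gamma$ spans the kernel of $\Omega|_{\partial B}$. For a path of maps $W_s:K_L\cap B\to\C^m$, Stokes' theorem gives
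\[
\frac d{ds}\int_{K_L\cap B}(\Omega-W_s^*\Omega)^k=-k\int_{\Sigma_L}\Omega(\partial_sW_s,dW_s)\wedge(\Omega-W_s^*\Omega)^{k-1}.
\]
Extend $c$ to $K_L$ homogeneously of degree one. Along the path $W_s=sc$ the last integrand is a top degree form which is annihilated by $\Gamma$, so it is zero. Continuing along $W_s=(1-s)c+sW$, we obtain
\begin{equation}
\label{stokes}
\int_{K_L\cap B}(\Omega-W^*\Omega)^k=\pi^k-k\int_0^1\!\!\int_{\Sigma_L}\Omega(W-c,dW_s)\wedge(\Omega-W_s^*\Omega)^{k-1}\,ds.
\end{equation}

This integrand is a linear combination, with coefficients polynomial in $s$, of forms
\[
\chi\;dW_1\wedge\dots\wedge dW_h\wedge\Theta.
\]
Here $\chi$ is a real component of $W-c$, the $W_l$ are real components of $W$, and $\Theta$ is a product of copies of $\Omega$ and of components of $dc$. We have $\imath_\Gamma\Theta=0$, so the terms with $h=0$ vanish. For $h\geq1$, pull $\Theta$ back to $S^{2k-1}$ by $\zeta\mapsto(\zeta,\sigma_L(\zeta))$. It becomes the contraction of $d\zeta$ with an $h$-vector field which is divisible by $\Gamma$. Expand the other factor of this $h$-vector in horizontal fields, and note that the lift to $\Sigma_L$ of a horizontal field $H$ is $(H,D\sigma_L[H])$. In this way our form becomes a sum of at most $C$ terms
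\begin{equation}
\label{terms}
b(\zeta,L)\;\chi\;dW_1\wedge\dots\wedge dW_h\,(\Gamma,E_2,\dots,E_h)\,d\zeta,
\end{equation}
evaluated at $(\zeta,\sigma_L(\zeta))$, where each $E_l$ is horizontal or vertical. The coefficient $b$ is a fixed smooth function of $\zeta$, $\sigma_L$, $D\sigma_L$ and $Dc$. Set
\[
\|b\|=\sup\bigl(|b|+r|\nabla_\zeta b|+|\nabla_Lb|\bigr).
\]
By (\ref{reg}) we have $\|b\|\leq C$. If $\Theta$ contains a component of $dc$, or if some $E_l$ is vertical, then $\|b\|\leq C\delta$. The only contribution with $h=1$ and without $dc$ is
\[
s\,\Omega(W-c,dW)\wedge\Omega^{k-1}=s\,\bigl((k-1)!+b\bigr)\,\Omega(W-c,\dot W)\,d\zeta,\qquad\|b\|\leq C\delta.
\]
After division by $k!$ and averaging over $L$, the constant $(k-1)!$ in this expression contributes exactly $-A$ to (\ref{stokes}). In each of the remaining terms (\ref{terms}), either $\|b\|\leq C\delta$ or some $E_l$ is horizontal.

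Averaging (\ref{terms}) over $L$ and integrating over $\zeta$ gives the integral over $M$ of the same expression with $b$ replaced by
\[
\bar b(\zeta,v)=r^{-2m}\int_{\{L'\zeta=0\}}(\mu_*b)\bigl(\zeta,L'+r^{-1}u\,\zeta^*\bigr)\,dL',
\]
where $\zeta^*$ is the Hermitian transpose of $\zeta$. This function is supported in $T(\eta)$, and $|\bar b|+r|\nabla\bar b|\leq Cr^{-2m}\|b\|$. Since $|\chi|\leq Cr\leq C\delta$ and $|\nabla\chi|\leq C$ there, the function $a=\chi\bar b$ satisfies
\[
|a|\leq C\delta r^{-2m},\qquad|\nabla a|\leq Cr^{-2m}\|b\|.
\]
By Lemma \ref{flux}, each of the remaining terms contributes $O(\delta F)$.
\end{proof}

The gap in the wide tube is controlled by the gap in the narrow one:

\begin{lem}
\label{harnack}
$F\leq C(E+N)$.
\end{lem}

\begin{proof}
Let $\chi(s)=\max\{401-s,0\}^p$, where $p=p(m)\geq2$ is so large that
\[
s|\chi'(s)|\geq(2m+2)\chi(s)\qquad\mbox{for }s\geq\eta^2/4.
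\]
Set $s=|u|^2/r^2$ and $a=-r^{-2m}\chi(s)u$. Then $a$ is supported in $T(21)$, and
\[
\dive_va=r^{-2m}\bigl(2s|\chi'|-2m\chi\bigr),\qquad\delta|\nabla a|+|a|\leq C\delta r^{-2m}\bigl(s|\chi'|+\chi\bigr).
\]
For $\delta$ small, Lemma \ref{flux} (i) yields
\[
\int_Mf\,r^{-2m}\bigl(s|\chi'|-(2m+1)\chi\bigr)\leq\Bigl|\int_M\Omega(a,\dot W)\Bigr|=\Bigl|\int_M\Omega(ia,W-c)\Bigr|\leq CN,
\]
where we have integrated by parts, using $\dot a=ia$ and $\dot c=0$. The factor multiplying $f$ on the left is at least $r^{-2m}\chi-C\mu$, because $\mu\geq r^{-2m}/C$ for $s\leq\eta^2/4$. As $\chi\geq1$ on $T(20)$, the claim follows.
\end{proof}

The next lemma is a substitute for the inequality between energy and area. Its source is simply the fact that $f\geq0$.

\begin{lem}
\label{energy}
We have
\[
E\geq\frac1{8\pi^2}\int_{S^{2k-1}}\Delta^2\,d\zeta-C\delta(F+N),\qquad E\geq2A-\eta^2N-C\delta(F+N).
\]
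\end{lem}

\begin{proof}
Fix $j$, write $\theta=\theta_j$ and $\nu=\rho_j\mu$, and define $E_j$, $A_j$ like $E$, $A$ with $\nu$ in place of $\mu$. Set
\[
T_j=T(20)\cap(O_j\times\C^m),\quad F_j=r_j^{-2m}\int_{T_j}f,\quad m_j=\frac1{2\pi}\int\rho_j\,d\zeta,\quad R_j=\delta\,(F_j+m_jr_j^2).
\]
We denote by $\oint$ the integral over $\R/2\pi\Z$. As $\nu$ is invariant, $\int_M\nu\,g(\theta)=m_j\oint g$ for every function $g$ on the circle.

Let $\overline W$ be the loop defined by $\int_M\nu\,g(\theta)W=m_j\oint g\overline W$ for all $g$. By (\ref{expand}), and since $\mu_0$ is radial, $\overline W=\gamma_{\zeta_j}+O(\delta r_j)$. Let $\kappa$ be an even non-negative mollifier of width $r_j$, and let $\xi$ be $\kappa*\overline W$ minus its mean value. Then
\[
\xi=\gamma_{\zeta_j}-c_0(\zeta_j)+O(\delta r_j),\qquad|\xi|\leq2r_j,\qquad|\xi'|\leq C\delta,
\]
and on $T_j$ we can write
\begin{equation}
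\label{rest}
W=c_0(\zeta_j)+\xi(\theta)+u+\Psi,\qquad|\Psi|\leq C\delta r_j,\quad|\nabla\Psi|\leq C\delta.
\end{equation}
For any loop $g$ in $\C^m$ with $|g|\leq1$, two integrations by parts give
\[
m_j\oint\Omega(g,\xi')=\int_M\nu\,\Omega\bigl((\kappa*g)(\theta),\dot W\bigr).
\]
The gradient of $\nu\,(\kappa*g)(\theta)$ is $O(r_j^{-2m-1})$, so Lemma \ref{flux} (i) bounds the length of $\xi$:
\begin{equation}
\label{length}
m_jr_j\oint|\xi'|\leq CF_j.
\end{equation}

We claim that every smooth loop $q$ in $\C^m$ with
\begin{equation}
\label{adm}
|q|\leq15r_j,\qquad|q'|\leq C,\qquad\oint|q'|\leq\oint|\xi'|+Cr_j
\end{equation}
satisfies
\begin{equation}
\label{test}
E_j\geq m_j\oint\Bigl(\Omega(q,\xi')-\frac12|q|^2\Bigr)-CR_j.
\end{equation}
Indeed, set $\nu_s(\zeta,v)=\nu(\zeta,v+sq(\theta))$ and $a=q(\theta)\int_0^1\nu_s\,ds$. This map is supported in $T_j$, and
\[
\dive_va=\nu_1-\nu,\qquad|a|\leq Cr_j^{1-2m},\qquad|\nabla a|\leq Cr_j^{-2m},\qquad|\dot a|\leq C\rho_jr_j^{-2m}(|q'|+r_j).
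\]
Since $f\nu_1\geq0$, Lemma \ref{flux} (i) gives $\int_M\Omega(a,\dot W)\leq E_j+C\delta F_j$. On the other hand, by (\ref{rest}),
\[
\int_M\Omega(a,\dot W)=\int_M\Omega(a,\xi'(\theta))+\int_M\langle a,u\rangle-\int_M\Omega(\dot a,\Psi).
\]
Integrating first in $v$, we see that the first two terms are $m_j\oint\Omega(q,\xi')$ and $-\frac12m_j\oint|q|^2$. The third one is $O(R_j)$ by (\ref{length}) and (\ref{adm}). This proves (\ref{test}).

We use (\ref{test}) twice. First, choose an arc $[t_1,t_2]$ such that $e=\gamma_{\zeta_j}(t_2)-\gamma_{\zeta_j}(t_1)$ has norm $\Delta(\zeta_j)$, and take $q=-\frac{ie}{2\pi}\,\kappa*\mathbf 1_{[t_1,t_2]}$. Then $\oint\Omega(q,\xi')=|e|^2/2\pi+O(\delta r_j^2)$ and $\oint|q|^2\leq|e|^2/2\pi$. Hence
\begin{equation}
\label{first}
E_j\geq\frac{m_j}{4\pi}\Delta(\zeta_j)^2-CR_j.
\end{equation}
Second, take $q=\xi+2i\,\Xi$, where $\Xi$ is the primitive of $\xi$ with mean zero. Since $|\Xi|\leq2\pi r_j$, the conditions (\ref{adm}) hold. If $\xi=\sum_{l\neq0}\xi_le^{ilt}$, then $q$ has the Fourier coefficients $(1+2/l)\xi_l$, and
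\[
\oint\Bigl(\Omega(q,\xi')-\frac12|q|^2\Bigr)=\oint\Omega(\xi,\xi')+\pi\sum_{l\neq0}\Bigl(4-\bigl(1+\tfrac2l\bigr)^2\Bigr)|\xi_l|^2.
\]
Only the term with $l=1$ can be negative, and $\xi_1=O(\delta r_j)$ by the choice of $\sigma_0$. Hence
\begin{equation}
\label{second}
E_j\geq m_j\oint\Omega(\xi,\xi')-CR_j.
\end{equation}

It remains to compute $A_j$. An invariant function can be added to $W-c$ without changing $A_j$, so $2A_j=\int_M\nu\,\Omega(\xi(\theta)+u+\Psi,\dot W)$. By Lemma \ref{flux} (i) with $a=\nu\Psi$, omitting $\Psi$ from the first argument costs $O(\delta F_j)$. We insert (\ref{rest}) into the second argument and integrate the term $\dot\Psi$ by parts. Since the terms which are linear in $u$ and do not contain $\Psi$ integrate to zero, we get
\[
2A_j=m_j\oint\Omega(\xi,\xi')+\int_M\nu|u|^2-\int_M\nu\,\Omega(\xi'(\theta)+iu,\Psi)+O(\delta F_j).
\]
The third term is $O(R_j)$ by (\ref{length}). Thus (\ref{second}) implies
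\begin{equation}
\label{third}
E_j\geq2A_j-\eta^2\int\rho_jr^2\,d\zeta-CR_j.
\end{equation}
Finally, $\sum_jR_j\leq C\delta(F+N)$ and $2\pi\sum_jm_j\Delta(\zeta_j)^2=\int\Delta^2\,d\zeta+O(\delta N)$. The lemma follows by summing (\ref{first}) and (\ref{third}) over $j$.
\end{proof}

Together, these lemmata give the non-squeezing inequality with a remainder term.

\begin{prop}
If $\delta$ is small in terms of $n$, every smooth symplectic diffeomorphism $(Z,W)$ of $\C^k\times\C^m$ for which {\rm (\ref{hyp})} holds satisfies
\[
\vol_{2k}(Z(B))\geq\omega_{2k}+\frac1{500}\int_{S^{2k-1}}\Delta^2\,d\zeta.
\]
\end{prop}

\begin{proof}
By Lemma \ref{harnack}, all the errors in Lemmata \ref{volume} and \ref{energy} are $O(\delta(E+N))$. As $8\pi^2<80$, for $\delta$ small we obtain $E\geq\frac1{80}\int\Delta^2-C\delta N$ and
\[
\vol_{2k}(Z(B))-\omega_{2k}\geq\frac E3-\Bigl(\frac{\eta^2}2+C\delta\Bigr)N\geq\frac1{240}\int\Delta^2\,d\zeta-\eta^2N.
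\]
By (\ref{reg}), $N\leq3\int\Delta^2+C\tau^2$. Since $\frac1{240}-\frac3{1600}>\frac1{500}$, it suffices to let $\tau$ tend to zero.
\end{proof}

The gap lies outside of $B$, so we need to extend maps which are defined only on the ball.

\begin{lem}
\label{extend}
Let $\psi:B\to\C^n$ be a $C^1$ symplectic embedding with $\|D\psi-I\|\leq\delta$. Then $\psi$ is the uniform limit on $B$ of smooth symplectic diffeomorphisms $\psi_l$ of $\C^n$ such that $\|D\psi_l-I\|\leq C\delta$ everywhere.
\end{lem}

\begin{proof}
The map $\Pi=(\mathrm{id}+\psi)/2$ is a diffeomorphism onto an open set, with bi-Lipschitz constant $1+O(\delta)$. The one-form
\[
\Omega(\psi-x,d\Pi)=\psi^*\lambda-\lambda+\tfrac12\,d\,\Omega(\psi,x)
\]
is exact. So there is a $C^1$ function $S$ on $\Pi(B)$ with $\nabla S(\Pi(x))=i(\psi(x)-x)$. Integrating along the images of segments, we find for $a,b\in\Pi(B)$
\[
|\nabla S(b)-\nabla S(a)|\leq C\delta|b-a|,\qquad|S(b)-S(a)-\langle\nabla S(a),b-a\rangle|\leq C\delta|b-a|^2.
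\]
By the extension theorem of Whitney and Glaeser \cite{whi34,gla58}, these two bounds imply that $S$ extends to a function on $\C^n$ whose gradient is $O(\delta)$-Lipschitz. Let $S_l$ be mollifications of the extension, so that $\|D^2S_l\|\leq C\delta$ and $\nabla S_l\to\nabla S$ uniformly. The symplectic diffeomorphisms defined by
\[
\psi_l\bigl(a+\tfrac i2\nabla S_l(a)\bigr)=a-\tfrac i2\nabla S_l(a),\qquad a\in\C^n,
\]
have the required properties.
\end{proof}

The first theorem of the introduction now follows by linear algebra.

\setcounter{thm}{0}

\begin{thm}
For every $n$ there is a number $\delta>0$ with the following property. Let $\phi:B^{2n}(R)\to\R^{2n}$ be a symplectic embedding of class $C^1$, and assume that
\[
\|\Phi^{-1}D\phi(x)-I\|\leq\delta\qquad\forall x\in B^{2n}(R)
\]
for some linear symplectic automorphism $\Phi$. Then {\rm (\ref{middle})} holds for every $1\leq k\leq n$ and every complex subspace of real dimension $2k$.
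\end{thm}

\begin{proof}
For $k=n$ this is the preservation of volume, so let $k<n$. We may assume that $R=1$ and $\phi(0)=0$.

Suppose first that $\Phi=I$ and that $P$ is the projector $P_0$ onto $\C^k\times\{0\}$. Let $\psi_l$ approximate $\phi$ as in Lemma \ref{extend}. For $\rho<1$ and $l$ large, $\psi_l(B^{2n}(\rho))$ is contained in the open set $\phi(B)$. The Proposition, applied after a dilation and a translation, gives $\vol_{2k}(P_0\phi(B))\geq\omega_{2k}\rho^{2k}$. Letting $\rho\to1$, we obtain (\ref{middle}) in this special case, for $\delta$ at most some $\delta_0(n)$.

In general, let $V$ be the range of $P$ and set $\psi=\Phi^{-1}\phi$. Since $\psi(B)\supset B^{2n}(1-\delta)$, we are done unless
\begin{equation}
\label{almost}
\vol_{2k}(P\Phi(B))\leq(1-\delta)^{-2k}\omega_{2k}.
\end{equation}
If $e_1,\dots,e_{2k}$ is an orthonormal basis of $V$, then, as in \cite[Section 1]{am11},
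\[
\frac{\vol_{2k}(P\Phi(B))}{\omega_{2k}}=|\Phi^*e_1\wedge\dots\wedge\Phi^*e_{2k}|,\qquad|\Omega^k(\Phi^*e_1,\dots,\Phi^*e_{2k})|=k!,
\]
where $\Phi^*$ is the adjoint of $\Phi$. So (\ref{almost}) says that on $\Phi^*V$ the form $|\Omega^k|/k!$ is at least $(1-\delta)^{2k}$ times the Euclidean volume. By Wirtinger's inequality \cite[1.8.1]{fed69}, this ratio is at most one on every real $2k$-plane, with equality only for the complex ones. The Grassmannian being compact, $\Phi^*V$ and $\ker P\Phi=(\Phi^*V)^\perp$ are $o(1)$-close to complex subspaces for $\delta\to0$, uniformly in $\Phi$ and $V$.

Hence there are a unitary map $U$ and a linear symplectic map $\Phi_1=I+o(1)$ such that $\Phi_1U$ sends $\ker P\Phi$ onto $\{0\}\times\C^m$. The maps $P\Phi$ and $P_0\Phi_1U$ have the same kernel, and both preserve $\Omega$ on its symplectic orthogonal. They therefore differ by a symplectic isomorphism from $\C^k$ to $V$, and
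\[
\vol_{2k}(P\phi(B))=\vol_{2k}\bigl(P_0\,\Phi_1U\psi U^{-1}(B)\bigr).
\]
For $\delta$ small, the derivative of $\Phi_1U\psi U^{-1}$ is $\delta_0$-close to $I$, and the special case applies.
\end{proof}

\section{Almost isometric squeezing}

We first construct a family of Hamiltonian loops of the plane whose lower envelope has positive integral. We then arrange that these loops consist of rigid motions, and turn the parameter of the family into a second complex variable. The diffeomorphism of Theorem 2 is obtained by suspending the resulting loop. The notation of this section is independent of the previous one, and constants may depend on the objects chosen before them.

The Hamiltonian vector field of $H$ is $i\nabla H$. We consider Hamiltonians $H_t$, $t\in[0,2\pi]$, which are piecewise smooth in $t$. The action of a closed orbit is the integral of $H_t\,dt-\lambda$ along it. If the time-$2\pi$ map is the identity, then all orbits are critical points of the action functional, so they all have the same action. If this common action is zero, we call $H$ {\em null}. A compactly supported Hamiltonian which generates a loop is null, and its integral over time and space vanishes, this being the Calabi invariant of the identity (see \cite[Section 10.3]{ms98}). We shall also use the following formula. If $\psi_t$ is the time-one map of the flow $\psi^s_t$ of a compactly supported Hamiltonian $(s,x)\mapsto P^s_t(x)$, then $t\mapsto\psi_t$ is generated by
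\begin{equation}
\label{duhamel}
\int_0^1(\partial_tP^s_t)\circ\psi_t^s\circ\psi_t^{-1}\,ds.
\end{equation}

\begin{lem}
\label{steps}
There are positive definite quadratic forms $Q_t$ on $\C$ and smooth functions $G_t(y,w)$ on $\C\times\C$, both piecewise constant in $t\in[0,2\pi]$, such that:
\begin{enumerate}
\item the flow $B_t$ of $Q_t$ is a loop, along which each non-zero vector turns by the angle $2\pi$;
\item for each $w$, the Hamiltonian $G_t(\cdot,w)$ is null and differs from $Q_t$ by an affine function;
\item $G_t(y,w)=Q_t(y-w)$ for $w$ outside of a compact set;
\item $\int_0^{2\pi}\int_\C\min_wG_t(y,w)\,dy\,dt>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y=p+iq$ set $\ell_1=q$, $\ell_2=p$ and $\ell_3=-p-q$. Let $a>0$. The time-one maps of the Hamiltonians $a\ell_j^2/2$ are
\[
S_1=\begin{pmatrix}1&-a\\0&1\end{pmatrix},\qquad S_2=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad S_3=\begin{pmatrix}1-a&-a\\a&1+a\end{pmatrix}.
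\]
The trace of $S_3S_2S_1$ is $2-3a^2-a^3<2$, so this matrix has no positive eigenvalue. Thus the angle by which a non-zero vector turns along the three flows is never a multiple of $2\pi$. It is non-negative, and small for small $a$, so it lies in $(0,2\pi)$ for all $a>0$.

Given $x_1,x_2,x_3\in\R$, let $a(\ell_j-x_j)^2/2$ act during the time interval $[j-1,j]$. There is a unique orbit which closes up at time $3$. It is a triangle, along which the three numbers $a(\ell_j-x_j)$ have the common value $d=-(x_1+x_2+x_3)/(1+3/a)$. Its oriented area is $-d^2/2$, so its action is
\begin{equation}
\label{triangle}
\frac{3d^2}{2a}+\frac{d^2}2=\frac{(x_1+x_2+x_3)^2}{2(1+3/a)}.
\end{equation}

Fix $a=10^4$ and a small $\kappa>0$, and set $Q_t=(a\ell_j^2+\kappa|y|^2)/2$ for $t\in[j-1,j)$. The matrix $B_3$ has trace less than $-2$, and all turning angles up to time $3$ still lie in $(0,2\pi)$. Being hyperbolic, $B_3$ is conjugate to its inverse in $SL_2(\R)$. On $[3,2\pi]$ we let $Q_t$ generate the corresponding conjugate of the path $\{B_t\}_{t\in[0,3]}$, linearly reparametrized. Then $B_{2\pi}=I$. The total turning angles are multiples of $2\pi$ in $(0,4\pi)$, which proves 1.

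The definition of $G$ uses the stepped surface made of faces of unit cubes which is familiar from lozenge tilings. Set
\[
s_0(w)=\max\Bigl\{s\in\R\ \Big|\ \sum_{j=1}^3\lceil\ell_j(w)+s\rceil\leq0\Bigr\}.
\]
This function takes values in $[-1,0]$ and satisfies $|s_0(w)-s_0(w')|\leq\max_j|\ell_j(w-w')|$. By maximality, at least one of the three numbers $\ell_j(w)+s_0(w)$ is an integer. Let $s:\C\to[-1,0]$ be smooth with $|s-s_0|\leq1/100$. Let $h:\R\to[0,12]$ be smooth, with $h(x)=12$ if $\dist(x,\Z)\leq1/100$ and $h(x)=0$ if $\dist(x,\Z)\geq1/50$. For $L$ large, let $\chi:\C\to[0,1]$ be smooth, equal to $1$ for $|w|\leq L$ and to $0$ for $|w|\geq L+1$. Put $x_j(w)=\ell_j(w)+\chi(w)s(w)$ and
\[
G_t(y,w)=\frac a2\bigl(\ell_j(y)-x_j(w)\bigr)^2+\frac\kappa2|y-w|^2-\chi(w)h(x_j(w))\qquad\mbox{for }t\in[j-1,j).
\]
The time-$3$ map of $G_t(\cdot,w)$ is affine with linear part $B_3$, so it has a unique fixed point $y_*(w)$. Let $\alpha(w)$ be the action of the corresponding closed orbit, and put
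\[
G_t(y,w)=Q_t(y-y_*(w))-\frac{\alpha(w)}{2\pi-3}\qquad\mbox{for }t\in[3,2\pi].
\]
Properties 2 and 3 hold by construction.

After a translation by $w$, the closed orbit depends only on $\chi(w)s(w)\in[-1,0]$ and on $\kappa$, and it does so continuously. Therefore $y_*(w)-w$ and $\alpha(w)$ are bounded, and
\begin{equation}
\label{coercive}
G_t(y,w)\geq C^{-1}|y-w|^2-C,
\end{equation}
with $C$ independent of $L$. The quantity (\ref{triangle}) is at most $9/2$. So if $\kappa$ is small enough, then
\[
\alpha(w)\leq5-\sum_{j=1}^3h(x_j(w))\leq-7\qquad\mbox{for }|w|\leq L.
\]
For $t\in[j-1,j)$ we always have $G_t\geq-12$. By the choice of $a$, we even have $G_t(y,w)\geq0$ if $\dist(\ell_j(y),\Z)>1/12$. In view of (\ref{coercive}), it follows that for $|y|\leq L-C$
\[
\int_0^{2\pi}\min_wG_t(y,w)\,dt\geq7-12\cdot\#\{j\mid\dist(\ell_j(y),\Z)\leq1/12\}.
\]
The right-hand side is $\Z^2$-periodic with mean value $7-12\cdot\frac36=1$. By (\ref{coercive}) and property 3, the left-hand side is bounded from below, and vanishes for $|y|\geq L+C$. Hence the integral in 4 is at least $\pi L^2-CL$, which is positive for $L$ large.
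\end{proof}

In the next two lemmata we pass from one linear map to another across a very large range of scales. This is the device behind the logarithmic spirals of John \cite{joh61}.

For smooth compactly supported maps $b:\R/2\pi\Z\times\C\to\C$ and $g:\R/2\pi\Z\times\C\to\R$, set
\[
F^{b,g}_t(y,w)=\frac12|y-w-b_t(w)|^2+\Omega\Bigl(y-\frac12b_t(w),\partial_tb_t(w)\Bigr)+\partial_tg_t(w).
\]
The function $\min_wF^{b,g}_t(\cdot,w)$ is continuous and compactly supported.

\begin{lem}
\label{rigid}
One can choose $b$ and $g$ so that $\int_0^{2\pi}\int_\C\min_wF^{b,g}_t(y,w)\,dy\,dt>0$.
\end{lem}

\begin{proof}
The loop $B_t$ is homotopic to $e^{it}$ through based loops $B^s_t$, $s\in[0,1]$, with positive definite Hamiltonians $Q^s_t$. This is well known (see \cite{sli97}), and can be seen as follows. Write
\[
B_ty=\frac{e^{i\theta}y+\sin\rho\;e^{i\varphi}\,\bar y}{\cos\rho},\qquad 0\leq\rho<\frac\pi2,\qquad\mbox{so that}\qquad\det\partial_tB_t=\frac{\theta'^2-\rho'^2-\sin^2\!\rho\;\varphi'^2}{\cos^2\rho}.
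\]
The Hamiltonian is definite exactly when this determinant is positive. This condition persists while $\rho$ is scaled linearly to zero. We arrive at a loop $e^{i\theta(t)}$ with $\theta'>0$ and total angle $2\pi$, and we interpolate linearly between $\theta(t)$ and $t$. We parametrize the homotopy smoothly, with $B^0_t=e^{it}$ and $B^1_t=B_t$.

The loops $A^s_t=e^{it}(B^s_t)^{-1}$ have the Hamiltonians
\[
K^s_t(y)=\tfrac12|y|^2-Q^s_t\bigl((A^s_t)^{-1}y\bigr),
\]
and $D^2K^s_t\leq(1-3c)I$ for some $c>0$. Write $A_t=A^1_t$. Let $P^s_t$ be the quadratic Hamiltonian of the path $s\mapsto A^s_t$. Fix a smooth function $\chi_0:\R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,+\infty)$, and set $s(y)=\chi_0(\nu\log|y|)$ with $\nu>0$ small. Let $\psi_t$ be the time-one map of the Hamiltonian
\[
(\sigma,y)\mapsto s(y)\,P_t^{\sigma s(y)}(y),\qquad\sigma\in[0,1].
\]
Then $\psi_t$ is a compactly supported loop. By (\ref{duhamel}), its compactly supported Hamiltonian $K_t$ equals $K^1_t$ near the origin, where $\psi_t=A_t$. The flow in $\sigma$ changes $|y|$ by a bounded factor. If an annulus with bounded ratio of radii is rescaled to unit size, then $s(y)$ differs there from a constant $s$ by $O(\nu)$ in $C^4$. Hence $\psi_t$ and $\partial_t\psi_t$ differ from $A^s_t$ and $\partial_tA^s_t$ by $O(\nu)$ in $C^2$ on the rescaled annulus. For $\nu$ small, we conclude that
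\[
D^2K_t\leq(1-2c)I\qquad\mbox{on }\C.
\]
Conjugation by a dilation preserves this bound. So we may assume that $\psi_t=A_t$ and $K_t=K^1_t$ for $|y|\leq\rho_0$, where $\rho_0$ is as large as we wish.

With $Y=\psi_t(w)$, consider the tangent paraboloids
\begin{equation}
\label{tangent}
F^0_t(y,w)=K_t(Y)+dK_t(Y)[y-Y]+\tfrac12|y-Y|^2\ \geq\ K_t(y)+c|y-Y|^2.
\end{equation}
The flow of $F^0_t(\cdot,w)$ is $y\mapsto\psi_t(w)+e^{it}(y-w)$. The orbit $\psi_t(w)$ has the same action for $F^0$ as for $K$, so $F^0(\cdot,w)$ is null. If $|w|,|Y|\leq\rho_0$, then
\begin{equation}
\label{inner}
F^0_t(y,w)=K^1_t(y)+Q_t(A_t^{-1}y-w).
\end{equation}
Let $D$ be a fixed open disk containing the compact set of Lemma \ref{steps}, and define
\[
F_t(y,w)=\begin{cases}K^1_t(y)+G_t(A_t^{-1}y,w)&\mbox{if }w\in D,\\ F^0_t(y,w)&\mbox{if }w\notin D.\end{cases}
\]
For $\rho_0$ large, this function is smooth in $(y,w)$ by (\ref{inner}). For $w\in D$ its flow is the composition of $A_t$ with the flow of $G_t(\cdot,w)$, and composition with a linear loop does not change actions. So $F_t(\cdot,w)$ is null for every $w$. It differs from $|y|^2/2$ by an affine function, and it equals $|y-w|^2/2$ for $|w|$ large.

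Let $G_t^{\min}(y)=\min_wG_t(A_t^{-1}y,w)$. This function is bounded and supported in a disk which does not depend on $\rho_0$. We claim that, for $\rho_0$ large,
\begin{equation}
\label{below}
F_t(y,w)\geq K_t(y)+G_t^{\min}(y).
\end{equation}
If $w\in D$ and $|y|\leq\rho_0$, this is clear. If $w\in D$ and $|y|>\rho_0$, it follows from (\ref{tangent}), because $|F-F^0|\leq C(1+|y|)$ with $C$ independent of $\rho_0$. If $w\notin D$, it follows from (\ref{tangent}) unless $y$ and $Y$ both lie in a disk independent of $\rho_0$, and in that case it follows from (\ref{inner}). Since $K$ has integral zero, (\ref{below}) and Lemma \ref{steps} show that $\min_wF$ has positive integral.

Let $w+b_t(w)$ be the orbit of $F_t(\cdot,w)$ starting at $w$. It is also an orbit of $F^{b,0}_t(\cdot,w)$, with action zero. Hence $F-F^{b,0}$ is independent of $y$ and has mean zero in $t$, that is, $F=F^{b,g}$ for a suitable $g$. The maps $b$ and $g$ are compactly supported and periodic, and they are continuous and piecewise smooth in $t$. We mollify them in $t$. The functions $\min_wF^{b,g}_t$ stay uniformly bounded, are supported in a fixed disk, and converge for all but finitely many $t$. So the integral stays positive.
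\end{proof}

Now let $2\leq k\leq n-1$, and write the points of $\C^{n-1}$ as
\[
\xi=(y,w)\in\C^{k-1}\times\C^{n-k},\qquad y=(y_1,y'),\quad w=(w_1,w'),\quad y_1,w_1\in\C.
\]
The variables $y'$ and $w'$ may be absent.

\begin{lem}
\label{loop}
For every $\epsilon>0$ there is a smooth family $\psi^s_t$, $s\in[0,1]$, $t\in\R/2\pi\Z$, of Hamiltonian diffeomorphisms of $\C^{n-1}$, supported in a common compact set, such that $\psi^0_t=\mathrm{id}$, $\|D\psi^s_t\|\leq1+\epsilon$, and the compactly supported Hamiltonian $K_t$ of the loop $t\mapsto\psi^1_t$ satisfies
\[
\int_0^{2\pi}\!\!\int_{\C^{k-1}}\min_w\Bigl(\frac12|w|^2+K_t(y,w)\Bigr)\,dy\,dt>0.
\]
\end{lem}

\begin{proof}
Take $b,g$ from Lemma \ref{rigid}. Let $\chi=\chi(y')\in[0,1]$ be smooth, equal to $1$ for $|y'|\leq L$ and to $0$ for $|y'|\geq L+1$. For $L$ large the transition region has small relative volume, so
\begin{equation}
\label{gain}
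\mathcal I:=\int\!\!\int_0^{2\pi}\!\!\int_\C\min_{w_1}F_t^{\chi(y')b,\,\chi(y')g}(\eta,w_1)\,d\eta\,dt\,dy'>0.
\end{equation}
If $k=2$, we take $\chi=1$ and omit the integration in $y'$. Let $\chi_1(y_1,w')$ be smooth, compactly supported, and equal to $1$ on the ball of radius $2$. For a small $\beta>0$, let $\kappa^s_t$ be the time-$s$ map of the autonomous Hamiltonian
\[
P_t(\xi)=\chi(y')\,\chi_1(y_1,w')\bigl(\beta\,\Omega(y_1,b_t(w_1))+\beta^2g_t(w_1)\bigr).
\]
The supports of the $P_t$ lie in a compact set $\Xi$ which is independent of $\beta$, and $\kappa^s_t$ is $O(\beta)$-close to the identity in $C^1$.

The Hamiltonian $J(\xi)=\Omega(w_1,y_1)$ generates the real rotations $R_\vartheta$ of the pair $(y_1,w_1)$, and it commutes with $|\xi|^2$. Let $\rho_0$ be large, so that in particular $\Xi\subset\{|\xi|<\rho_0\}$. With $\chi_0$ as in the previous proof, set
\[
\vartheta(a)=\arccos(\beta)\,\chi_0\bigl(\nu\log(a/\rho_0^2)\bigr).
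\]
The flow of the compactly supported Hamiltonian $\vartheta(|\xi|^2)J(\xi)$ is
\[
S^s(\xi)=e^{2is\vartheta'(|\xi|^2)J(\xi)}\,R_{s\vartheta(|\xi|^2)}\,\xi.
\]
Hence $\|DS^s\|\leq1+O(\nu)$ for $s\in[0,1]$, uniformly in $\beta$ and $\rho_0$. We fix $\nu$ so that $\|DS^s\|\leq1+\epsilon/2$. The composition of $|w|^2/2$ with $(S^1)^{-1}$ is
\[
H^0(\xi)=\frac12|\sin\vartheta\;y_1-\cos\vartheta\;w_1|^2+\frac12|w'|^2,\qquad\vartheta=\vartheta(|\xi|^2).
\]
Here $\cos\vartheta\geq\beta$ everywhere, with equality for $|\xi|\leq\rho_0$.

Let $T_t(y,w)=(y,e^{it}w)$ and define
\[
\psi^s_t=T_{-t}\circ\kappa^s_t\circ S^s\circ T_t.
\]
For $\beta$ small, only the integral inequality remains to be checked. Computing the Hamiltonian of $T_t\psi^1_t=\kappa^1_tS^1T_t$ in two ways, with the help of (\ref{duhamel}), we get
\[
H_t:=\frac12|w|^2+K_t\circ T_{-t}=\int_0^1(\partial_tP_t)\circ\kappa_t^{-s}\,ds+H^0\circ\kappa_t^{-1}.
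\]
So we have to show that $\min_wH_t$ has positive integral.

Outside of $\Xi$ we have $H_t=H^0\geq0$. On $\Xi$ we have $|\partial_tP_t|\leq C\beta(|y_1|+\beta)$, and therefore
\begin{equation}
\label{rough}
H_t\geq\frac14\bigl(|y_1|^2+|w'|^2\bigr)-C\beta^2,
\end{equation}
with $C$ independent of $\beta$ and $\rho_0$. It follows that $\min_wH_t(y,w)\geq0$ unless
\begin{equation}
\label{region}
y=(\beta\eta,y'),\qquad|\eta|\leq C_1,\quad|y'|\leq L+1.
\end{equation}
We take $C_1$ so large that this region also contains the support of the integrand in (\ref{gain}).

Let $y$ be as in (\ref{region}). There are three cases for $w$. If $|w'|\geq1$, then $H_t\geq1/4-C\beta^2$, by (\ref{rough}) or by the formula for $H^0$. If $|w'|\leq1$ and $|\xi|\geq\rho_0$, then $|w_1|\geq\rho_0-L-3$ and
\[
H_t=H^0\geq\frac{\beta^2}2(\rho_0-L-3-C_1)^2.
\]
We fix $\rho_0$ so large that the coefficient of $\beta^2$ exceeds the maximum of the integrand in (\ref{gain}). Finally, let $|w'|\leq1$ and $|\xi|\leq\rho_0$. Then $\chi_1=1$ along the orbit $\kappa_t^{-s}(\xi)$, $s\in[0,1]$. On this orbit $w'$ is constant, $w_1$ and $y'$ move by $O(\beta^2)$, and $y_1/\beta=\eta-s\chi(y')b_t(w_1)+O(\beta^2)$. Therefore
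\[
H_t=\frac12|w'|^2+\beta^2\Bigl(F_t^{\chi(y')b,\,\chi(y')g}(\eta,w_1)+o(1)\Bigr)\qquad\mbox{for }\beta\to0,
\]
uniformly in all the variables. The three cases together give
\[
\int_0^{2\pi}\!\!\int_{\C^{k-1}}\min_wH_t\,dy\,dt\geq\beta^4\bigl(\mathcal I+o(1)\bigr),
\]
which is positive for $\beta$ small.
\end{proof}

The last step is the standard suspension of a Hamiltonian loop (see \cite{pol01}). For the related description of domains near the ball by time-periodic Hamiltonians, see \cite{edt22,abe23}.

\begin{thm}
Let $2\leq k\leq n-1$ and let $P$ be the orthogonal projector onto a complex subspace of real dimension $2k$. Given $\epsilon>0$, there is a Hamiltonian diffeomorphism $\phi$ of $\R^{2n}$, with compact support of measure less than $\epsilon$, such that
\[
|\phi(x)-x|\leq\epsilon,\qquad (1+\epsilon)^{-1}|x-x'|\leq|\phi(x)-\phi(x')|\leq(1+\epsilon)|x-x'|
\]
for all $x,x'\in\R^{2n}$, and
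\[
\vol_{2k}\bigl(P\phi(B^{2n}(1))\bigr)<\omega_{2k}.
\]
\end{thm}

\begin{proof}
After a unitary conjugation, $P$ is the projector onto $\C^k\times\{0\}$. On the set where the first complex coordinate does not vanish, introduce coordinates $(\theta,H,\xi)$ by
\[
x=e^{i\theta}\bigl(\sqrt{2H-|\xi|^2},\,\xi\bigr),\qquad\xi=(y,w)\in\C^{k-1}\times\C^{n-k}.
\]
Then $H=|x|^2/2$ and $\lambda=H\,d\theta+\frac12\Omega(\xi,d\xi)$, so these are Darboux coordinates. In the analogous coordinates of $\C^k$, the projector is
\begin{equation}
\label{proj}
P(\theta,H,y,w)=\bigl(\theta,H-\tfrac12|w|^2,y\bigr).
\end{equation}

Take $\psi^s_t$ and $K_t$ from Lemma \ref{loop}, with $\epsilon/2$ in place of $\epsilon$. Let $P^s_t$ be the compactly supported Hamiltonian of $s\mapsto\psi^s_t$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(1/4,3/4)$, and equal to $1$ near $1/2$. For $\tau>0$ small, let $\phi$ be the time-one map of the Hamiltonian
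\[
(s,\theta,H,\xi)\mapsto\tau^2\chi(H)\,P_\theta^{s\chi(H)}(\xi/\tau).
\]
Its support is a compact subset of our coordinate domain, on which $|\xi|=O(\tau)$. In the variables $(\theta,H,\xi')$, where $\xi'=\xi/\tau$, the equations of motion depend smoothly on $\tau^2$. So in these variables $\phi$ is $O(\tau^2)$-close in $C^1$ to the map
\[
(\theta,H,\xi')\mapsto\bigl(\theta,H,\psi_\theta^{\chi(H)}(\xi')\bigr).
\]
Returning to $(\theta,H,\xi)$, we see that $\phi$ moves points by $O(\tau)$, and that its derivative is $O(\tau)$-close to the block diagonal matrix with blocks $I_2$ and $D\psi_\theta^{\chi(H)}(\xi/\tau)$. On the support of $\phi$ the Euclidean metric is
\[
2H\,d\theta^2+\frac{dH^2}{2H}+|d\xi|^2+O(\tau).
\]
Thus $\|D\phi\|\leq1+\epsilon$ for $\tau$ small. A symplectic matrix has the same norm as its inverse, so the same bound holds for $D\phi^{-1}$. This proves all the assertions except the one about the volume.

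Near the unit sphere $\{H=1/2\}$, the map $\phi$ preserves $\theta$, sends $\xi$ to $\tilde\xi=\tau\psi^1_\theta(\xi/\tau)$, and shifts $H$ by a compactly supported function of $(\theta,\xi)$. As $\phi$ is symplectic, this function is $-\tau^2K_\theta(\tilde\xi/\tau)$. Therefore $\phi(B^{2n}(1))$ is the domain bounded by the hypersurface
\[
H+\tau^2K_\theta(\xi/\tau)=\tfrac12,
\]
which coincides with the unit sphere where $|\xi|\geq C\tau$. By (\ref{proj}), its projection is the domain in $\C^k$ bounded by
\[
H=\frac12-\tau^2\min_w\Bigl(\frac12|w|^2+K_\theta(y/\tau,w)\Bigr).
\]
The volume element of $\C^k$ is $dH\,d\theta\,dy$. We conclude that
\[
\vol_{2k}\bigl(P\phi(B^{2n}(1))\bigr)=\omega_{2k}-\tau^{2k}\int_0^{2\pi}\!\!\int_{\C^{k-1}}\min_w\Bigl(\frac12|w|^2+K_t(y,w)\Bigr)\,dy\,dt<\omega_{2k}.\qedhere
\]
\end{proof}

\section{Remarks on the range of validity}

The hypothesis of Theorem 1 is preserved when $\phi$ is followed by a linear symplectic map. So the theorem implies its purely symplectic version, with the same $\delta$: if $Q$ is the projector onto a $2k$-dimensional symplectic subspace along its symplectic orthogonal, then
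\[
\int_{Q\phi(B^{2n}(R))}\Omega^k\geq\pi^kR^{2k}.
\]

The hypothesis is also invariant under dilations, and this has consequences for both small and large balls. If $\phi$ is any symplectic embedding of class $C^1$ of an open set, then Theorem 1 with $\Phi=D\phi(x_0)$ gives (\ref{middle}) for all sufficiently small balls centered at $x_0$. The bound on the radius is uniform for $x_0$ in a compact set. If instead $\phi$ is the time-$T$ map of a smooth Hamiltonian on $\R^{2n}$ with
\[
\int_0^T\sup_{\R^{2n}}\|D^2H_t\|\,dt\leq\log(1+\delta),
\]
then $\|D\phi-I\|\leq\delta$ by Gronwall's lemma, and (\ref{middle}) holds for all balls, whatever their center and radius.

The difference between the two theorems is that the derivative of an almost isometry is close to the unitary group at each point, but need not stay close to one unitary matrix. In Lemma \ref{loop}, the map $S^1$ turns the plane of the variable $y_1$ until it is almost contained in the kernel of $P$. This alone does not change the shadow, because $\min_wH^0=0$. Once this position is reached, the volume is decreased by the loop $\kappa^1_t$, which is small in every $C^l$ norm.

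Two questions are not settled here. The first is the best value of $\delta$ in Theorem 1, and in particular whether it can be chosen independently of $n$. The second is whether (\ref{middle}) holds whenever $\phi(B^{2n}(R))$ is convex. As observed in \cite{am13,ab23}, this would have followed from Viterbo's conjecture, which has been disproved by Haim-Kislev and Ostrover \cite{hko24}. Theorem 1 makes no use of convexity, and the construction of Theorem 2 is not designed to preserve it.

\end{document}
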